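\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ad{{\mathsf{AD}}}
\newcommand\zfc{{\mathsf{ZFC}}}
\newcommand\kp{{\mathsf{KP}}}
\newcommand\Ord{{\mathsf{Ord}}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Th{\operatorname{Th}}
\newcommand{\SIGMA}{\boldsymbol\Sigma}

\begin{document}
\title{$F_\sigma$ Games, Reflection, and Rigid Formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aguilera's theorem that all $F_\sigma$ games of length $\omega^2$ are determined exactly when some $\Pi^+_1$-reflecting admissible set contains $\R$ and satisfies $\ad$.

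The proof uses only the basic theory of admissible sets. It needs no scales, no determinacy transfer theorem, no shortening theorem for closed games, and no comparison of monotone with nonmonotone induction.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This article concerns $F_\sigma$ games of length $\omega^2$ with moves in $\N$. Aguilera \cite{Ag20} proved that their determinacy amounts to the determinacy of the short games in an admissible set with a suitable reflection property. Our aim is to prove this directly. We work in $\zfc$. Admissible sets are transitive, and $A^+$ is the least admissible set having $A$ as an element \cite{BGM}.

\begin{definition}\label{DefRefl}
Let $A$ be admissible. We call $A$ \emph{$\Pi^+_1$-reflecting} if, whenever $\phi$ is $\Pi_1$, $\vec p\in A$, and $A^+\models\phi(A,\vec p)$, some $B\in A$ satisfies $\vec p\in B$ and $B^+\models\phi(B,\vec p)$.
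\end{definition}

Our proof works whether or not $B$ is required to be admissible. The result is the following.

\begin{theorem}[Aguilera \cite{Ag20}]\label{Main}
These two statements are equivalent:
\begin{enumerate}
\item every $\SIGMA^0_2$ game of length $\omega^2$ is determined;
\item some $\Pi^+_1$-reflecting set $A$ satisfies $\R\in A$ and $A\models\ad$.
\end{enumerate}
\end{theorem}

The proof in \cite{Ag20} first computes the pointclass $\Game^\R\SIGMA^0_2$. For this it extends theorems of Solovay and of Richter and Aczel \cite{RiAc} to inductive definitions on $\R$, and links them by a theorem of Harrington and Moschovakis \cite{HM}. To pass from (2) to (1), it also uses Steel's scales in $L(\R)$ \cite{St}, the Kechris-Woodin transfer theorem \cite{KW}, and the shortening argument of \cite{Ag21}.

We use none of these results. To pass from (1) to (2), we consider the least ordinal $\delta$ that has no \emph{name}, that is, no definition from a real on whose standard solutions all models with the same reals agree. A failure of reflection at $\delta$ would provide a name for it, so $L_\delta(\R)$ is $\Pi^+_1$-reflecting. A single game then shows that $L_\delta(\R)\models\ad$: Player I builds a model, and Player II uses names to expose its nonstandard ordinals. To pass from (2) to (1), we run the usual analysis of $F_\sigma$ games in the long game itself, from the side of Player II. Arranged this way, it requires determinacy only for elements of $A$.

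Several ideas are borrowed. Games in which a player builds a model go back to Friedman \cite{Fr} and, with real moves, to Martin and Steel \cite{MaSt}. Aguilera applied them to games of length $\omega^2$ in \cite{AgB}, and Welch \cite{We} has the opponent search for a descending chain in the model. Describing an ordinal by a fact that fails to reflect from it is a classical device; see \cite{RiAc}, and \cite{Je} for a recent use. Definability in the standard parts of nonstandard models was studied by Guaspari \cite{Gu}. The iteration in Section \ref{SectDet} is that of Wolfe \cite{Wo} and Solovay (see \cite{Mo}), a form of which also appears in \cite{Ag20}, and the use of reflection to close an iteration comes from \cite{RiAc}. What we add is the use of names to obtain an $F_\sigma$ model game, and the arrangement of the iteration that makes determinacy transfer unnecessary.

\section{Preliminaries}

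\subsection{Games of transfinite length}
We take $\R=\N^\N$. A game of length $\omega^2$ consists of $\omega$ \emph{blocks}. In each block the players alternate natural numbers, Player I first, and produce a real. A run is thus a point of the product space $\R^\N$. A \emph{position} is a finite sequence of completed blocks. The digits that one player contributes to a block form that player's \emph{half} of it.

Strategies for short games are reals. Hence an admissible set with $\R$ as an element satisfies $\ad$ if, and only if, all its sets of reals are determined.

\subsection{Admissible sets and $L(\R)$}
For admissible $C$, let $o(C)=C\cap\Ord$. From \cite{Ba} we use $\Sigma$-collection, $\Delta$-separation, $\Sigma$-recursion, the absoluteness of satisfaction, and the \emph{Truncation Lemma} \cite[II.8]{Ba}: the wellfounded part of a model of $\kp$ is admissible.

The hierarchy $L_\xi(\R)$ starts with $V_{\omega+1}$, takes definable subsets at successor stages, and takes unions at limits. If $R$ is the set of reals of an $\omega$-model of set theory, $L_\xi(R)$ is defined in the same way, starting with the subsets of $V_\omega$ coded by members of $R$. If $L_\xi(R)$ is admissible, then $L_\xi(R)^+$ is the next admissible level of this hierarchy.

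\subsection{Nonstandard models}
Let $\mathfrak c=2^{\aleph_0}$, and let $H$ be the set of all sets of hereditary cardinality at most $\mathfrak c$. By a \emph{model} we mean an $\omega$-model of $\Th(H)$, the first-order theory of $(H,\in)$. We identify its wellfounded part with a transitive set.

Let $M$ be a model and $R=\R^M$. If $\xi$ is a wellfounded ordinal of $M$, then $L_\xi(\R)^M=L_\xi(R)$, by induction on $\xi$. An element of $M$ is \emph{standard} if it belongs to one of these levels. Thus all reals of $M$ are standard, and an ordinal of $M$ is standard exactly when it is wellfounded. A set of reals in $M$ need not be standard in this sense.

\begin{lemma}\label{LemmaDown}
Let $M$ be a model with reals $R$, and let $\xi$ be a standard ordinal of $M$ such that $B=L_\xi(R)$ is admissible. Let $\phi$ be $\Pi_1$ and $\vec p\in B$.
\begin{enumerate}
\item If $M$ believes that $B^+\models\phi(B,\vec p)$, then this is true.
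\item The converse holds if $L_\eta(R)$ is admissible for some standard $\eta>\xi$ of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Viewed from outside, $(B^+)^M$ is a model of $\kp$. Its wellfounded part is admissible and has $B$ as an element, so it includes $B^+$. Thus $(B^+)^M$ end-extends $B^+$, and $\Pi_1$ formulae pass down. Under the hypothesis of (2), the next admissible level is standard in $M$, so $(B^+)^M=B^+$.
\end{proof}

\section{Rigid formulae and reflection}
No determinacy is assumed in this section.

\begin{definition}
A formula $\theta(v,\vec u)$ is \emph{rigid} if the following holds for any two models $M$ and $N$ with the same reals. If $a,\vec q$ are standard in $M$ and $b,\vec q$ are standard in $N$, then
\[M\models\theta(a,\vec q)\text{ and }N\models\theta(b,\vec q)\quad\text{imply}\quad a=b.\]
A \emph{name} for $a\in L_{\mathfrak c^+}(\R)$ is a pair $(\theta,r)$ such that $\theta(v,w)$ is rigid, $r\in\R$, and $H\models\theta(a,r)$.
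\end{definition}

Taking $M=N=H$, we see that no pair names two sets. There are only $\mathfrak c$ pairs, so there is a least ordinal $\delta<\mathfrak c^+$ without a name.

\begin{lemma}\label{LemmaSubst}
Let $\psi(v,\vec u)$ be rigid. Suppose that in every model, if $\psi(b,\vec q)$ holds and $b$ is standard, then the $q_i$ are standard. If $a\in L_{\mathfrak c^+}(\R)$, $H\models\psi(a,\vec p)$, and each $p_i$ has a name, then $a$ has a name.
\end{lemma}
\begin{proof}
Let $(\theta_i,r_i)$ name $p_i$, and choose a real $r$ with $(r)_i=r_i$ under a recursive coding of tuples. Let $\theta(v,w)$ be
\[w\in\R\ \wedge\ \exists\vec u\,\Big(\psi(v,\vec u)\wedge\bigwedge_i\theta_i(u_i,(w)_i)\Big).\]
Then $H\models\theta(a,r)$. Suppose two models with the same reals have standard solutions $v$ for the same $w$. The witnesses $\vec u$ are then standard, and they are the same in both models because the $\theta_i$ are rigid. Since $\psi$ is rigid, the two solutions are equal.
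\end{proof}

\begin{lemma}\label{LemmaNames}
The ordinal $\delta$ is a limit, and every element of $L_\delta(\R)$ has a name.
\end{lemma}
\begin{proof}
The formula $v=0$ is rigid, and Lemma \ref{LemmaSubst} applies to ``$v$ is the successor of the ordinal $u$.'' So $\delta$ is a limit.

The elements of $L_0(\R)$ are named using ``$v$ is the subset of $V_\omega$ coded by the real $w$.'' Suppose that $\xi<\delta$, that all elements of $L_\xi(\R)$ have names, and that $a\in L_{\xi+1}(\R)\setminus L_\xi(\R)$ is defined over $L_\xi(\R)$ by $\chi$ from $\vec p$. Let $\psi(v,t,\vec u)$ say:
\begin{quote}
$t$ is an ordinal, $\vec u\in L_t(\R)$, $v\notin L_t(\R)$, and $v$ is the subset of $L_t(\R)$ defined by $\chi$ from $\vec u$.
\end{quote}
This formula is rigid, by the absoluteness of satisfaction. If it holds in a model and $v$ lies in a standard level $L_\eta(R)$, then $t<\eta$, so $t$ and $\vec u$ are standard. As $H\models\psi(a,\xi,\vec p)$, Lemma \ref{LemmaSubst} gives a name for $a$.
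\end{proof}

\begin{theorem}\label{TheoremRefl}
$L_\delta(\R)$ is admissible and $\Pi^+_1$-reflecting.
\end{theorem}
\begin{proof}
Given a formula $P$, consider the formula
\[\psi_P(v,\vec u):\quad v\text{ is the least ordinal such that }\vec u\in L_v(\R)\text{ and }P(v,\vec u).\]
If it holds of a standard $v$, then $\vec u$ is standard. Suppose that $\psi_P$ is rigid, $\vec p\in L_\delta(\R)$, and $H\models P(\delta,\vec p)$. Since $\delta$ has no name, Lemmata \ref{LemmaSubst} and \ref{LemmaNames} show that $\psi_P(\delta,\vec p)$ fails in $H$. Therefore
\begin{equation}\label{eqRefl}
\text{there is $\xi<\delta$ such that $\vec p\in L_\xi(\R)$ and $H\models P(\xi,\vec p)$.}
\end{equation}
We apply this twice.

First let $P(v,\vec u)$ be ``$L_v(\R)\models\chi(\vec u)$,'' for any formula $\chi$. Then $\psi_P$ is rigid by absoluteness. By \eqref{eqRefl}, every first-order fact about $L_\delta(\R)$, with parameters, holds at a lower level. This gives $\Delta_0$-collection. The other axioms of $\kp$ hold because $\delta$ is a limit.

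Next let $\phi$ be $\Pi_1$, and let $P(v,\vec u)$ be
\[\text{``$L_v(\R)$ is admissible and $L_v(\R)^+\models\phi(L_v(\R),\vec u)$.''}\]
Suppose $\psi_P$ is not rigid. Then there are models $M$ and $N$ with the same reals $R$, and ordinals $\xi<\eta$, standard in $M$ and $N$ respectively, such that $M\models\psi_P(\xi,\vec q)$ and $N\models\psi_P(\eta,\vec q)$ for some $\vec q\in L_\xi(R)$. Both $L_\xi(R)$ and $L_\eta(R)$ are admissible. Lemma \ref{LemmaDown}(1), applied to $M$, gives
\[L_\xi(R)^+\models\phi(L_\xi(R),\vec q).\]
Lemma \ref{LemmaDown}(2), applied to $N$, now gives $N\models P(\xi,\vec q)$. This contradicts the minimality of $\eta$ in $N$. So $\psi_P$ is rigid. Since $H$ computes next admissible sets correctly, \eqref{eqRefl} is the required instance of reflection, with $B=L_\xi(\R)$.
\end{proof}

\section{A model game}

\begin{theorem}\label{TheoremAD}
If all $\SIGMA^0_2$ games of length $\omega^2$ are determined, then $L_\delta(\R)\models\ad$.
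\end{theorem}
\begin{proof}
Let $X$ be a set of reals in $L_\alpha(\R)$, where $\alpha<\delta$, and let $(\theta_X,r)$ be a name for $X$. We define a long game whose determinacy implies that of $X$.

Add constants $\dot x,\dot r,\dot\alpha$ and $c_n,\dot y_n$ ($n\in\N$) to the language of set theory. List its sentences without repetition as $\varphi_0,\varphi_1,\dots$, and its formulae in the variable $v$ as $\chi_0,\chi_1,\dots$, so that $c_i$ and $\dot y_i$ occur in $\varphi_n$ or $\chi_n$ only if $i<n$. The symbols $<$ and $\leq$ are understood to imply that both sides are ordinals.

In the first block the players produce a real $x$. The remaining blocks are called rounds $0,1,2,\dots$. In round $n$:
\begin{itemize}
\item Player I decides whether to \emph{assert} $\varphi_n$, and plays a real $u_n$ and a rigid formula $\theta_n(v,w)$;
\item Player II plays a real $y_n$, and may \emph{mark} one of the constants $c_k$.
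\end{itemize}
The first digit of a player's half codes the discrete part of the move, by means of a fixed list of the options. The other digits are the real.

Let $U$ be the set of asserted sentences. The \emph{rules} require $U$ to be a maximal consistent extension of $\Th(H)$ that contains the following sentences, for all $n,i\in\N$. Natural numbers are written as numerals.
\begin{enumerate}
\item[(R1)] $\exists v\,\chi_n(v)\to\chi_n(c_n)$.
\item[(R2)] $\dot x\in\R\wedge\dot x(i)=x(i)$, and likewise for $\dot r,r$ and for $\dot y_n,y_n$.
\item[(R3)] $c_n\in\R\to c_n(i)=u_n(i)$.
\item[(R4)] $c_n\leq\dot\alpha\to\exists w\in\R\ \theta_n(c_n,w)$.
\item[(R5)] $\dot\alpha\in\Ord\wedge\exists v\in L_{\dot\alpha}(\R)\,\big(\theta_X(v,\dot r)\wedge\dot x\in v\big)$.
\end{enumerate}
Player I wins if, and only if, the rules are obeyed and either no constant is marked, or
\begin{equation}\label{eqMin}
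\text{for some marked $c$, there is no marked $c'$ with ``$c'\in c$''${}\in U$.}
\end{equation}
Any violation of the rules is witnessed by finitely many digits, so the rules define a closed set. The condition ``$c$ is marked'' is open, and ``$\varphi\in U$'' is clopen. Hence the payoff is $\SIGMA^0_2$. (It uses $r$, $\Th(H)$, and the list of rigid formulae as real parameters.)

\begin{sublemma}\label{SubTrue}
If $x\in X$, then Player I has a winning strategy from the position $x$.
\end{sublemma}
\begin{proof}
She describes $H$, interpreting $\dot x,\dot r,\dot\alpha,\dot y_n$ as $x,r,\alpha,y_n$. At the start of round $n$, she asserts $\varphi_n$ if it is true, and interprets $c_n$ so as to make (R1) true. If $c_n$ denotes a real, she plays that real as $u_n$. If it denotes an ordinal ${\leq}\,\alpha$, that ordinal has a name, and she plays the formula of this name as $\theta_n$. Her other choices are arbitrary. In the end $U$ is the theory of an expansion of $H$, and the rules are obeyed. Since $H$ is wellfounded, she wins.
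\end{proof}

\begin{sublemma}\label{SubFalse}
If Player I has a winning strategy from the position $x$, then $x\in X$.
\end{sublemma}
\begin{proof}
Let $\Sigma$ be such a strategy, and note that $\Sigma\in H$. Take a countable $K\prec H$ with $\Sigma,x,r,X,\alpha\in K$. Its transitive collapse $N$ is a model whose set of reals is $R=K\cap\R$. Enumerate $R$ as $y_0,y_1,\dots$.

For rigid $\theta(v,w)$ and $y\in R$, write $|\theta,y|=\xi$ if $\xi$ is a standard ordinal satisfying $\theta(\xi,y)$ in some model with reals $R$. By rigidity, there is at most one such $\xi$. A sentence of the form
\begin{equation}\label{eqError}
c_l<c_k\leq\dot\alpha\ \wedge\ \theta'(c_l,\dot y_i)\ \wedge\ \theta(c_k,\dot y_j),
\end{equation}
with $\theta'$ and $\theta$ rigid, is called an \emph{error at $c_k$} unless $|\theta',y_i|$ and $|\theta,y_j|$ are both defined and $|\theta',y_i|<|\theta,y_j|$.

We play against $\Sigma$ as follows. Player II plays $y_n$ in round $n$. If Player I asserts an error at $c_k$ in some round, he marks $c_k$ in the next round. He marks nothing else. Each of his halves belongs to $K$. As $\Sigma\in K$, induction shows that every block belongs to $K$, so $u_n\in R$ for all $n$.

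Player I wins this run, so the rules are obeyed. By (R1), $U$ is the theory of a structure $M$ each of whose elements is denoted by some $c_n$. Every natural number of $M$ is the first digit of a real of $M$, so $M$ is an $\omega$-model by (R3). By (R2) and (R3), its set of reals is exactly $R$. We make two observations.

(a) \emph{Every marked constant denotes a nonstandard ordinal ${\leq}\,\dot\alpha^M$.} Indeed, suppose that \eqref{eqError} holds in $M$ and that $c_k^M$ is standard. Then $c_l^M$ is standard too, and
\[|\theta',y_i|=c_l^M<c_k^M=|\theta,y_j|.\]
So \eqref{eqError} is not an error.

(b) \emph{Below every nonstandard ordinal $a\leq\dot\alpha^M$ lies one denoted by a marked constant.} Indeed, choose ordinals $a>a_0>a_1>\cdots$ of $M$. By (R4), there are rigid formulae $\rho_m$ and reals $z_m\in R$ with $M\models\rho_m(a_m,z_m)$. The values $|\rho_m,z_m|$ cannot all be defined and strictly decreasing. So, for some $m$, the sentence \eqref{eqError} that compares $a_{m+1}$ with $a_m$ by means of these formulae and reals is an error. It holds in $M$, so it was asserted, and a constant denoting $a_m$ was marked.

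If $\dot\alpha^M$ were nonstandard, then (a) and (b) would show that some constant is marked and that \eqref{eqMin} fails, so Player I would have lost. Hence $\dot\alpha^M$ is standard. By (R5), $M$ has a standard element $b$ with $M\models\theta_X(b,r)$ and $x\in b$. The collapse of $K$ sends $X$ to $X\cap R$, so $X\cap R$ is standard in $N$ and $N\models\theta_X(X\cap R,r)$. Since $\theta_X$ is rigid, $b=X\cap R$. Thus $x\in X$.
\end{proof}

By hypothesis, one of the players has a winning strategy in the long game. Restrict it to the first block. If it belongs to Player I, every resulting $x$ lies in $X$, by Sublemma \ref{SubFalse}. If it belongs to Player II, no resulting $x$ lies in $X$, by Sublemma \ref{SubTrue}. So $X$ is determined.
\end{proof}

\section{$F_\sigma$-determinacy}\label{SectDet}
Let $S=\R^{<\N}$ be the set of positions. For $Y\subset S$, let $\partial Y$ be the set of all $p\in S$ such that Player II has a strategy for the next block which ensures that its outcome $x$ satisfies $p^\frown x\in Y$. Put
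\[Y^\xi=Y\cup\partial\Big(\bigcup_{\eta<\xi}Y^\eta\Big),\qquad Y^*=\bigcup_{\xi\in\Ord}Y^\xi.\]
Then $Y^*$ is the least superset of $Y$ with $\partial Y^*\subset Y^*$. From any position in $Y^*$, Player II can force the play into $Y$ within finitely many blocks (possibly none), by lowering the index $\xi$ in each block. This requires no determinacy.

The first lemma is an instance of Gandy's theorem on inductive definitions \cite{Ba}. We include the proof.

\begin{lemma}\label{LemmaGandy}
A single $\Sigma_1$ formula defines $Y^*$ from $Y$ and $\R$ over every admissible set $C$ with $Y,\R\in C$.
\end{lemma}
\begin{proof}
The definition of $\partial$ quantifies only over reals. By $\Sigma$-recursion, $Y^\xi\in C$ for $\xi<o(C)$, and the map $\xi\mapsto Y^\xi$ is $\Sigma_1$ over $C$, uniformly in $C$. It suffices to show that $Y'=\bigcup_{\xi<o(C)}Y^\xi$ satisfies $\partial Y'\subset Y'$. Let the strategy $\tau$ witness $p\in\partial Y'$. For each real $x$ consistent with $\tau$, there is $\xi<o(C)$ with $p^\frown x\in Y^\xi$. By $\Sigma$-collection, one $\xi$ works for all these $x$, and then $p\in Y^{\xi+1}$.
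\end{proof}

\begin{lemma}\label{LemmaDet}
Let $A$ be $\Pi^+_1$-reflecting, with $\R\in A$ and $A\models\ad$. Then every $\SIGMA^0_2$ game of length $\omega^2$ is determined.
\end{lemma}
\begin{proof}
Let the payoff for Player I be $\bigcup_nF_n$, with each $F_n\subset\R^\N$ closed. Let $T_n$ be the set of positions that have an extension in $F_n$. A run belongs to $F_n$ exactly when all its positions belong to $T_n$. The sequence $\vec T$ is definable from a real by quantification over $\R$, so $\vec T\in A$. Define
\[W_0=S,\qquad W_\xi=\bigcap_{\eta<\xi}\ \bigcap_{n\in\N}\,(W_\eta\setminus T_n)^*\quad\text{for }\xi>0.\]
This sequence is decreasing and is continuous at limits. Let $\kappa=o(A)$.

\begin{sublemma}\label{SubClose}
For all $\xi<\kappa$ and $n\in\N$, we have $(W_\xi\setminus T_n)^*\in A$. Moreover, $W_\kappa\subset(W_\kappa\setminus T_n)^*$ for all $n$.
\end{sublemma}
\begin{proof}
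Call an admissible set $C$ \emph{suitable} if $\R,\vec T\in C$ and every element of $C$ belongs to an admissible element of $C$. By reflecting ``$v$ is admissible and $a\in v$'' for each $a\in A$, we see that $A$ is suitable.

Let $C$ be suitable, and let $Y\in C$ be a set of positions. By Lemma \ref{LemmaGandy}, $Y^*$ can be computed over any admissible $D\in C$ with $Y,\R\in D$. Hence $Y^*\in C$, and $Y\mapsto Y^*$ is $\Sigma_1$ over $C$, uniformly in $C$. By $\Sigma$-recursion, $W_\xi\in C$ for all $\xi<o(C)$, and $\xi\mapsto W_\xi$ is uniformly $\Sigma_1$ over $C$. This proves the first assertion. It also shows that a single formula defines $W_{o(C)}$ from $\R$ and $\vec T$ over every suitable $C$.

Now suppose that $p\notin(W_\kappa\setminus T_n)^*$, and consider the statement
\[\phi(v):\quad v\text{ is suitable and }p\notin(W_{o(v)}\setminus T_n)^*.\]
Suitability is a first-order property of the transitive set $v$, and $W_{o(v)}$ is uniformly definable over $v$. So, by Lemma \ref{LemmaGandy}, one $\Pi_1$ formula expresses $\phi(v)$ over every admissible set containing $v$ and the parameters $p,n,\R,\vec T$. It holds of $A$ in $A^+$. By reflection, there is a suitable $B\in A$ with $p\notin(W_{o(B)}\setminus T_n)^*$. Since $o(B)<\kappa$, it follows that $p\notin W_\kappa$.
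\end{proof}

Suppose first that the empty position belongs to $W_\kappa$. By the sublemma, Player II can force the play into $W_\kappa\setminus T_0$, from there into $W_\kappa\setminus T_1$, and so on. If all these steps together take only finitely many blocks, he continues arbitrarily. The run leaves every $T_n$, so he wins.

To finish, we show by induction on $\xi\leq\kappa$ that Player I has a winning strategy from every position $p\notin W_\xi$. Choose $\eta<\xi$ and $n$ such that
\[p\notin Y,\quad\text{where }Y=(W_\eta\setminus T_n)^*.\]
By the sublemma, $Y\in A$. If $q\notin Y$, then $q\notin\partial Y$, so Player II has no winning strategy in the short game whose payoff for Player I is $\{x:q^\frown x\notin Y\}$. This set belongs to $A$, so Player I has one. She can therefore keep the play outside $Y$, block after block, and she does so as long as the position is in $T_n$. If this goes on forever, the run belongs to $F_n$ and she wins. Otherwise the play reaches a position $q$ outside both $T_n$ and $Y$. As $W_\eta\setminus T_n\subset Y$, we have $q\notin W_\eta$, and she switches to the winning strategy given by the induction hypothesis.
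\end{proof}

We can now put the two directions together.

\begin{proof}[Proof of Theorem \ref{Main}]
Assume (1). The set $L_\delta(\R)$ has $\R$ as an element, is $\Pi^+_1$-reflecting by Theorem \ref{TheoremRefl}, and satisfies $\ad$ by Theorem \ref{TheoremAD}. So (2) holds. The converse is Lemma \ref{LemmaDet}.
\end{proof}

\section{Concluding Remarks}
Let $\sigma_\R$ be the least ordinal such that $L_{\sigma_\R}(\R)$ is $\Pi^+_1$-reflecting. Theorem \ref{TheoremRefl} gives $\sigma_\R\leq\delta$. By Theorem \ref{TheoremAD} and Lemma \ref{LemmaDet}, the statements of Theorem \ref{Main} are therefore also equivalent to $L_{\sigma_\R}(\R)\models\ad$, which is the form of the result obtained along the way in \cite{Ag20}. The description of $\Game^\R\SIGMA^0_2$ given there is of independent interest, and we have not reproved it.

Finally, we explain why no transfer theorem appears in Lemma \ref{LemmaDet}. The set $W_\kappa$ need not belong to $A$. However, it is used only by Player II, and the short strategies that he needs exist by the definition of $\partial$. Determinacy is applied only on behalf of Player I, who uses only the sets $(W_\eta\setminus T_n)^*$ with $\eta<\kappa$. These are elements of $A$.

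\end{document}
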